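\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{xfrac}
\usepackage{hyperref}
\hypersetup{colorlinks=true,allcolors=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\half}{\sfrac{1}{2}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title{\textsc{On the spread of irredundant normal forms}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent If no term and no literal can be deleted from a disjunctive normal form in $n$ variables, how many times longer than a shortest equivalent form can it still be? A counting argument bounds this ratio by $2^n/n$, and a construction of Vasil'ev from 1963 achieves $2^{n-O(\sqrt n)}$. We show that the counting bound is right up to a logarithmic factor: the largest ratio is at least $c\,2^n/(n\log n)$, and is therefore $2^n/n^{1+o(1)}$. The witnesses are functions that can be written with $O(n)$ terms, and that also have irredundant forms with $\Omega(2^n/\log n)$ terms.
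\end{abstract}

\section{Simplifying truth functions}\label{sec:intro}

This paper is about how badly the most natural method for simplifying a formula can fail. Start from a disjunctive normal form (DNF), and delete literals and terms for as long as the truth function stays the same. The process ends with an \emph{irredundant} form, also called a dead-end form. We want to know how far such a form can be from a shortest one.

It has been clear since Quine's work \cite{quine} that the two need not coincide. Consider the function saying that $p$, $q$ and $r$ do not all have the same value. It is expressed by each of the formulae
\begin{gather*}
(p\wedge\neg q)\vee(q\wedge\neg r)\vee(r\wedge\neg p),\\
(p\wedge\neg q)\vee(\neg p\wedge q)\vee(q\wedge\neg r)\vee(\neg q\wedge r).
\end{gather*}
Both are irredundant, so no sequence of deletions leads from the second to the first. The ratio between the lengths of the longest and the shortest irredundant forms of a function is known as its \emph{spread}.

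How large can the spread be for a function of $n$ variables? The question belongs to the quantitative theory of normal forms surveyed by Sapozhenko and Chukhrov \cite{survey}. Vasil'ev \cite{vasiliev} constructed functions of spread $2^{n-O(\sqrt n)}$, which is the best lower bound known to us. Sasao and Butler \cite{sasaobutler} later studied the same ratio in connection with logic minimization algorithms. In the other direction, the bound of Chandra and Markowsky \cite{chandra} on the number of prime implicants shows that the spread never exceeds $2^n/n$.

These two bounds differ by a factor exponential in $\sqrt n$. To come near the upper one, a function must meet two demands that pull in opposite directions. It must be expressible by about $n$ terms. It must also have an irredundant form with nearly as many terms as its truth table has rows. We show that both demands can be met at once, and thereby determine the maximal spread up to a factor $O(\log n)$.

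Section~\ref{sec:definitions} sets up the problem in terms of three-valued valuations and outlines the argument. Section~\ref{sec:main} states the results, and Section~\ref{sec:discussion} relates them to earlier work. The construction itself is carried out in the Appendix.

\section{Definitions}\label{sec:definitions}

\subsection{Valuations and implicants}

Fix a finite set of variables. A \emph{valuation} assigns to each variable one of the values $1$, $\half$, $0$. A variable is \emph{fixed} if its value is $0$ or $1$, and to \emph{release} it is to change its value to $\half$. A \emph{point} is a valuation that fixes every variable. We write $\beta\leq\alpha$ if $\beta$ is obtained from $\alpha$ by releasing zero or more variables.

We write $[\alpha]$ for the set of points $z$ with $\alpha\leq z$, and say that $\alpha$ \emph{covers} these points. A consistent conjunction of literals, or \emph{term}, is identified with the valuation that makes those literals true and gives the value $\half$ to all other variables.

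\begin{definition}[Prime implicants]
A valuation $\alpha$ is an \emph{implicant} of a Boolean function $f$ if $f(z)=1$ for every $z\in[\alpha]$. It is \emph{prime} if it is $\leq$-minimal among the implicants of $f$. A variable is \emph{critical} in an implicant if releasing it yields a valuation that is not an implicant.
\end{definition}

Below every implicant there is a prime one. The following observation limits what can be lost on the way down to it.

\begin{fact}\label{fact:critical}
If $\beta\leq\alpha$ are implicants of $f$, then $\beta$ fixes every variable that is critical in $\alpha$. In particular, an implicant whose fixed variables are all critical is prime.
\end{fact}

\begin{proof}
Suppose that $\beta$ does not fix the variable $i$, and let $\alpha'$ be $\alpha$ with $i$ released. Then $[\alpha']\subseteq[\beta]$, so $\alpha'$ is an implicant and $i$ is not critical in $\alpha$.
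\end{proof}

\subsection{Normal forms: length, size, spread}

A DNF of $f$ is a set of implicants that together cover all points where $f$ is true. Its \emph{length} is its number of terms, and its \emph{size} is its total number of occurrences of literals.

\begin{definition}[Irredundancy]
A DNF of $f$ is \emph{irredundant} if all of its terms are prime implicants of $f$, and no proper subset of it is a DNF of $f$.
\end{definition}

\begin{definition}[Spread]
For a nonconstant function $f$, let $Y(f)$ be the greatest length of an irredundant DNF of $f$, divided by the least length of a DNF of $f$. Let $Z(f)$ be the corresponding ratio for size. We write $Y(n)$ and $Z(n)$ for the maxima of these ratios over the nonconstant functions of $n$ variables.
\end{definition}

Since deletions increase neither length nor size, both denominators are attained by irredundant forms.

\subsection{Private points and short forms: Overview of the argument}

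A DNF made of prime implicants is irredundant exactly when each of its terms has a \emph{private} point, one that no other term covers. So we look for a large set $X$ of points, and for prime implicants each of which covers a single member of $X$. Three difficulties arise.

First, the implicants must be prime although they fix almost all variables, while the function has only $O(n)$ terms. We achieve this by using about $\sqrt n\log n$ of the variables as a workspace. When suitable workspace variables are released, being an implicant expresses that no computation carried out in the workspace detects a change in the other variables (Lemma~\ref{lemma:tests}).

Second, releasing these variables in one member of $X$ must not cover another member. One could release only zeros and take the workspace from a single layer of the cube, but this would lose a power of $n$. Instead we let the direction of release depend on the point, which loses only a factor $\log n$ (Lemma~\ref{lemma:private}).

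Third, all the other true points must be covered by prime implicants that avoid $X$. Five additional variables allow us to assign different kinds of points to different auxiliary functions (Lemma~\ref{lemma:combine}).

\section{Main results}\label{sec:main}

We begin with the upper bounds, which follow at once from a known theorem, and then show that they are nearly attained.

\subsection{Upper bounds}

Chandra and Markowsky \cite{chandra} proved that a function with a DNF of length $k$ has at most $2^k$ prime implicants; see \cite{sloan} for the sharp bound and its extremal cases.

\begin{theorem}\label{thm:upper}
For every $n\geq1$, $Y(n)\leq 2^n/n$ and $Z(n)\leq 2^n$.
\end{theorem}

\begin{proof}
Let $f$ be nonconstant, with a shortest DNF of length $k$ and an irredundant DNF of length $\ell$. Distinct terms have distinct private points, so $\ell\leq 2^n$. If $k\geq n$, this gives $\ell/k\leq 2^n/n$. If $k<n$, then $\ell/k\leq 2^k/k\leq 2^n/n$. As for size, the irredundant DNF has size at most $n\ell$, and every DNF of $f$ has size at least $k$.
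\end{proof}

\subsection{Lower bounds}

Our main construction is the following.

\begin{theorem}\label{thm:construction}
There are absolute constants $c,C>0$ such that, for every sufficiently large $n$, some Boolean function of $n$ variables has both
\begin{enumerate}
\item[(i)] a DNF of length at most $Cn$ and size at most $Cn\log n$, and
\item[(ii)] an irredundant DNF of length at least $c\,2^n/\log n$.
\end{enumerate}
Moreover, it has at least $2^{c\sqrt n\,2^n}$ irredundant DNFs satisfying (ii).
\end{theorem}

\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

\begin{theorem}\label{thm:spread}
There is an absolute constant $c>0$ such that, for every sufficiently large $n$,
\[
\frac{c\,2^n}{n\log n}\ \leq\ Y(n)\ \leq\ \frac{2^n}{n}
\qquad\text{and}\qquad
\frac{c\,2^n}{\log^2 n}\ \leq\ Z(n)\ \leq\ 2^n .
\]
\end{theorem}

\begin{proof}
The upper bounds are Theorem~\ref{thm:upper}, and the lower bound on $Y(n)$ is immediate from Theorem~\ref{thm:construction}. The number of terms with at most $n/5$ literals is at most $2^{n/5}\sum_{i\leq n/5}\binom ni\leq 2^{0.93n}$. Hence almost all terms of the DNF in (ii) have more than $n/5$ literals, and its size is $\Omega(n2^n/\log n)$. Dividing by the size bound in (i) gives the lower bound on $Z(n)$.
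\end{proof}

\section{Comparisons and prospects}\label{sec:discussion}

\subsection{Long irredundant forms}

Long irredundant forms are not in themselves rare. Glagolev \cite{glagolev} showed that their maximal length is asymptotic to $2^n$. Sapozhenko \cite{sapozhenko} showed that the longest irredundant form of almost every function has length asymptotic to $2^{n-1}$. But a typical function has no short DNF, and neither result bounds the spread in the way we need. What Theorem~\ref{thm:construction} adds is that a length within a factor $O(\log n)$ of the maximum is compatible with a DNF of linear length. By the bound of Chandra and Markowsky, fewer than $(1-o(1))n$ terms would not do.

A similar remark applies to the number of irredundant forms. Chukhrov \cite{chukhrov} showed that the logarithm of its maximum has order $n2^n$. Our functions are only shown to reach $\sqrt n\,2^n$. Still, this means that a formula with $O(n)$ terms can have more irredundant equivalents than there are truth functions of $n$ variables.

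Three of our ingredients come from earlier work. The encoding of a circuit by clauses is Tseitin's \cite{tseitin}. Making many variables critical by confining the number of ones to an interval goes back to Dunham and Fridshal \cite{dunham}, and is used in \cite{chandra}. Ellis \cite{ellis} obtained large families of subcubes with private points by choosing random centres and joining points to their nearest centre. Lemma~\ref{lemma:private} adapts his construction to a setting in which only very special centres are allowed, and replaces distance by a likelihood. In \cite{ellis} the subcubes are not required to be prime implicants, and their union is not required to have a short DNF.

\subsection{Logical perspectives}

By duality, Theorem~\ref{thm:construction} is also a statement about axiomatizations. There is a propositional theory in $n$ variables that is axiomatized by $O(n)$ clauses, and also by an independent set of $\Omega(2^n/\log n)$ clauses, no proper subclause of which is a theorem. Thus, asking that the axioms be independent and individually as strong as possible gives almost no guarantee of economy.

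Our results determine the power of $n$ in both kinds of spread, but not their exact order. For $Y(n)$ a factor $\log n$ remains. In our proof it is lost at one place only, namely Lemma~\ref{lemma:private}. We do not know whether it can be avoided.

\appendix
\section{Appendix: proofs}

\subsection{Combining four functions}

Let $F_1,\dots,F_4$ be Boolean functions of $z\in\{0,1\}^N$. With five new variables $s=(s_1,\dots,s_4)$ and $r$, define
\begin{equation}\label{eq:f}
f(s,r,z)\ =\ \Big(\neg r\wedge\bigwedge_{t}\neg s_t\Big)\ \vee\ \bigvee_{t}\big(s_t\wedge F_t(z)\big)\ \vee\ \bigvee_{t<t'}(s_t\wedge s_{t'}).
\end{equation}

\begin{lemma}\label{lemma:combine}
Let $X\subseteq\{0,1\}^N$. Suppose that for each $y\in\{0,1\}^N$ we are given a nonempty set $T_y\subseteq\{1,2,3,4\}$ and a prime implicant $\alpha_y$ of $\bigwedge_{t\in T_y}F_t$ such that
\[
y\in[\alpha_y]\qquad\text{and}\qquad[\alpha_y]\cap X\subseteq\{y\}.
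\]
Then $f$ has an irredundant DNF of length at least $|X|$. In this DNF, for each $x\in X$, exactly one term covers $(0,0,x)$, and its restriction to the variables $z$ is $\alpha_x$.
\end{lemma}

\begin{proof}
For each point where $f$ is true we choose a prime implicant covering it. There are two cases.

\begin{itemize}
\item The point is $(s,r,y)$ with $s\neq0$. Then $(s,\half,y)$ is an implicant of $f$, and we choose any prime implicant below it. It covers no point with $s=0$. Otherwise, since it does not fix $r$, it would cover a point with $s=0$ and $r=1$, where $f$ is false.

\item The point is $(0,0,y)$. Give $s_t$ the value $\half$ for $t\in T_y$, give the other $s_t$ and $r$ the value $0$, and use $\alpha_y$ on the variables $z$. By \eqref{eq:f} this is an implicant of $f$. Choose a prime implicant $\gamma_y$ below it, and let $\beta\leq\alpha_y$ be the restriction of $\gamma_y$ to the variables $z$.

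Take $t\in T_y$ and $z\in[\beta]$. Then $\gamma_y$ covers the point $(s,0,z)$ in which $s_t$ is the only nonzero coordinate of $s$, and so $F_t(z)=1$. Hence $\beta$ is an implicant of $\bigwedge_{t\in T_y}F_t$. As $\alpha_y$ is prime, $\beta=\alpha_y$.
\end{itemize}

The chosen prime implicants form a DNF of $f$. For $x\in X$, the point $(0,0,x)$ is covered by no implicant of the first kind, and it is covered by $\gamma_y$ if and only if $y=x$. So the terms $\gamma_x$, for $x\in X$, are distinct, and all of them survive when we delete terms until the DNF is irredundant.
\end{proof}

\subsection{Compiling tests into a short DNF}

Fix $w\geq2$ and a string $p\in\{0,1\}^w$. We call $p$ and its complement $\bar p$ the two \emph{poles}. A \emph{register} is a list of $w$ distinct variables. At a given point, a register is \emph{on} if it reads one of the poles, and \emph{off} otherwise.

A \emph{test of arity $b$} consists of a list of $b$ distinct variables and one of three conditions on the number $m$ of ones among them. For a \emph{parity test} the condition is that $m$ be even, or that $m$ be odd. For an \emph{interval test} it is that $m\notin[2b/5,3b/5]$. A point \emph{triggers} the test if the condition holds there.

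Suppose we have a family of tests and a family of disjoint registers, and that each test has been assigned a register of its own, called its \emph{switch}. A valuation $\alpha$ \emph{enables} a set $E$ of the tests if
\begin{itemize}
\item the switch of each test outside $E$ is off at every point of $[\alpha]$, and
\item each other register of the family is on at some point of $[\alpha]$, and off at some point of $[\alpha]$.
\end{itemize}

\begin{lemma}\label{lemma:tests}
There is an absolute constant $C_0\geq1$ with the following property. Suppose we are given at most $4b$ tests of arity $b$, and at least $C_0b$ disjoint registers containing none of the tested variables. Then there are an assignment of switches and a DNF $F$, of length $O(b^2+bw^3)$ and size $O(b^2w+bw^4)$, such that whenever $\alpha$ enables $E$,
\[
\alpha\text{ is an implicant of }F\iff\text{no point of }[\alpha]\text{ triggers a test in }E.
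\]
\end{lemma}

\begin{proof}
We first build a conjunction of clauses $\Phi(u,z)$ in the tested variables $z$ and some auxiliary variables $u$. The auxiliary variables include a variable $e_j$ for each test $j$, and variables $a_i^0,a_i^1$ for $1\leq i\leq b$. Let $z_{j,i}$ be the $i$th variable of test $j$. For all $j$ and $i$, $\Phi$ contains the \emph{loading clauses}
\[
\neg e_j\vee\neg a_i^1\vee z_{j,i}\qquad\text{and}\qquad\neg e_j\vee\neg a_i^0\vee\neg z_{j,i}.
\]
There are at most $8b^2$ of these. Next consider the following condition.
\begin{quote}
$(*)$ We have $a_i^0\neq a_i^1$ for every $i$, and there is a $j$ such that $e_j=1$ and the string $(a_1^1,\dots,a_b^1)$ satisfies the condition of test $j$.
\end{quote}
The number of ones in $b$ bits can be computed in binary by $O(b)$ gates. There are only three conditions to evaluate on this number, and at most $4b$ tests. So $(*)$ is computed by a circuit with $O(b)$ gates of fan-in at most two. We introduce an auxiliary variable for each gate, and add to $\Phi$ the \emph{circuit clauses} stating that every gate has the correct value and that the output is $1$. These are $O(b)$ clauses, each with at most three literals, all of them auxiliary. Choose $C_0$ so that the total number of auxiliary variables is at most $C_0b$.

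We claim that, for every $z$ and every set $E$ of tests,
\begin{equation}\label{eq:phi}
\exists u\ \big(\Phi(u,z)\text{ and }e_j=0\text{ for all }j\notin E\big)\iff z\text{ triggers a test in }E.
\end{equation}
From left to right, take the $j$ provided by $(*)$. It belongs to $E$. The loading clauses force $a_i^1=z_{j,i}$ for all $i$, so $z$ triggers $j$. From right to left, let $z$ trigger $j\in E$. Set $e_j=1$ and $e_{j'}=0$ for $j'\neq j$, set $a_i^1=z_{j,i}$ and $a_i^0=1-z_{j,i}$, and give the gates their correct values. This satisfies $\Phi$.

Now assign distinct registers to the auxiliary variables, taking the register of $e_j$ as the switch of test $j$. Let $F$ be $\neg\Phi$ with each auxiliary variable replaced by the statement that its register is on.

The statement that a register is on has a DNF with two terms of $w$ literals. The statement that it is off has a DNF with $w$ terms of two literals: some position agrees with $p$, and the cyclically next position does not. So the negation of a loading clause becomes four terms of $2w+1$ literals. The negation of a circuit clause becomes at most $w^3$ terms of at most $3w$ literals. This gives the bounds on length and size.

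Finally, let $\alpha$ enable $E$. The registers are disjoint from one another and from the tested variables. So as a point ranges over $[\alpha]$, the resulting pair $(u,z)$ ranges over all pairs in which $e_j=0$ for $j\notin E$ and $z$ agrees with $\alpha$ on the fixed tested variables. The conclusion follows from \eqref{eq:phi}.
\end{proof}

\subsection{A dense set of private points}

Consider points on $M$ disjoint registers of length $w$. For $\sigma\in\{\pm1\}^M$, let $p^\sigma$ be the point whose $j$th register reads $p$ if $\sigma_j=1$, and $\bar p$ if $\sigma_j=-1$. For a point $y$, let $I(y,\sigma)$ be the set of points obtained from $y$ by flipping any subset of the positions where $y$ differs from $p^\sigma$.

We use the Berry--Esseen theorem in the following form \cite[XVI.5]{feller}. Suppose that independent random variables each lie within distance $B$ of their means, and that their sum has variance $v^2>0$. Then the distribution function of the sum differs by at most $6B/v$ from that of the normal law with the same mean and variance.

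\begin{lemma}\label{lemma:private}
There is an absolute constant $c_0>0$ with the following property. For all $w\geq2$ and $M\geq32$, there is a set $W\subseteq\{0,1\}^{wM}$ with $|W|\geq c_02^{wM}/w$, such that for every $y\in W$ some $\sigma$ satisfies $I(y,\sigma)\cap W=\{y\}$.
\end{lemma}

\begin{proof}
Let $g_j(y)\in[-w,w]$ be the number of positions where the $j$th register of $y$ agrees with $p$, minus the number where it disagrees. Put
\[
S(y,\sigma)=\sum_{j=1}^M\ln\Big(1+\frac{\sigma_jg_j(y)}{2w}\Big),\qquad\varepsilon=\frac1{2w},\qquad\rho=\sqrt{M/w}.
\]
The argument of each logarithm lies in $[1/2,3/2]$. Flipping one position toward $p^\sigma$ raises one such argument by $1/w$, and so raises $S(\cdot,\sigma)$ by at least $\ln(1+\frac{2}{3w})\geq\frac{2}{3w+2}\geq\varepsilon$.

For a real number $\theta$ and a set $\Sigma\subseteq\{\pm1\}^M$, define
\[
W=\Big\{y:\ \theta\leq\max_{\sigma\in\Sigma}S(y,\sigma)<\theta+\varepsilon\Big\},
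\]
with $W=\emptyset$ if $\Sigma=\emptyset$. Let $y\in W$, and let $\sigma$ attain the maximum. Every $z\neq y$ in $I(y,\sigma)$ has $S(z,\sigma)\geq\theta+\varepsilon$, and so lies outside $W$. It remains to choose $\theta$ and $\Sigma$ so that $W$ is large.

\medskip
\noindent\underline{The choice of $\theta$.} Take $y$ uniformly at random. Given $y$, take the $\sigma_j$ independently, with $\Prob(\sigma_j=\pm1\mid y)=\frac12(1\pm\frac{g_j(y)}{2w})$. Thus
\begin{equation}\label{eq:likelihood}
\Prob(\sigma\mid y)=2^{-M}e^{S(y,\sigma)}.
\end{equation}
Under this joint law the $M$ summands of $S$ are independent, and the $j$th has absolute value at most $|g_j|/w$. Since $\E g_j^2=w$, the variance of $S$ is at most $\rho^2$. By Chebyshev's inequality, $|S-\E S|\leq2\rho$ with probability at least $3/4$.

Call $y$ \emph{good} if $\sum_jg_j(y)^2\geq Mw/2$. The variance of $g_j^2$ is $2w(w-1)$. So, again by Chebyshev's inequality, $y$ fails to be good with probability at most $8/M\leq1/4$. Hence, with probability at least $1/2$, $y$ is good and $S$ lies in a fixed interval of length $4\rho$. As $\rho\geq\varepsilon$, that interval is covered by at most $5\rho/\varepsilon$ half-open intervals of length $\varepsilon$. We may therefore fix $\theta$ such that
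\begin{equation}\label{eq:band}
\Prob\big(y\text{ is good and }\theta\leq S<\theta+\varepsilon\big)\geq\frac{\varepsilon}{10\rho}.
\end{equation}
In particular, $\theta\leq M\ln(3/2)$.

\medskip
\noindent\underline{Counting sign vectors.} Fix a good $y$. Given $y$, the summands of $S$ are independent. The $j$th takes each of its two values with probability at least $1/4$, and these values differ by at least $|g_j|/w$ and at most $\ln3$. So the conditional variance of $S$ is at least
\[
\frac{3}{16}\sum_j\frac{g_j^2}{w^2}\ \geq\ \frac{3}{32}\rho^2 .
\]
By the Berry--Esseen theorem, there is an absolute constant $A\geq1$ such that $\Prob(t\leq S<t+1\mid y)\leq A/\rho$ for every real $t$.

Let $\nu(y)$ be the number of $\sigma$ with $S(y,\sigma)\geq\theta$, and let $\nu_1(y)$ be the number with $\theta\leq S(y,\sigma)<\theta+\varepsilon$. From \eqref{eq:likelihood} we get
\begin{align*}
\nu(y)&=2^M\,\E\big[e^{-S}\mathbf 1_{S\geq\theta}\mid y\big]\ \leq\ 2^Me^{-\theta}\frac A\rho\sum_{i\geq0}e^{-i}\ \leq\ Q,\\
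\nu_1(y)&\geq2^Me^{-\theta-1}\,\Prob(\theta\leq S<\theta+\varepsilon\mid y),
\end{align*}
where $Q=2^{M+1}Ae^{-\theta}/\rho$. Note that $Q\geq(4/3)^M/\sqrt M\geq1$.

\medskip
\noindent\underline{The choice of $\Sigma$.} Put each sign vector in $\Sigma$ independently with probability $1/(2Q)$. A good $y$ belongs to $W$ if exactly one of the vectors counted by $\nu(y)$ is chosen, and that vector is counted by $\nu_1(y)$. The probability of this is at least
\[
\frac{\nu_1(y)}{2Q}\Big(1-\frac{\nu(y)}{2Q}\Big)\ \geq\ \frac{\nu_1(y)}{4Q}\ \geq\ \frac{\rho}{8eA}\,\Prob(\theta\leq S<\theta+\varepsilon\mid y).
\]
Summing over good $y$ and using \eqref{eq:band}, we find that the expected density of $W$ is at least $\varepsilon/(80eA)$. Some $\Sigma$ does at least as well, and we take $c_0=1/(160eA)$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:construction}}\label{app:main}

Let $N=n-5$ be large, and set
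\[
w=2\lceil5000\ln N\rceil,\qquad b=10w\Big\lceil\frac{\sqrt N}{10w}\Big\rceil,\qquad K=\lceil10C_0w\rceil .
\]
Then $\sqrt N\leq b\leq2\sqrt N$ and $w\leq K\leq b$, and also $3Kb\leq N$. Let $p$ be the alternating string $0101\cdots01$ of length $w$.

\medskip
\noindent\underline{The variables.} Among $N$ variables choose disjoint sets $U_1,U_2,U_3$, each made of $K$ disjoint \emph{blocks} of $b$ variables. Divide each block into $b/w$ registers. Call one tenth of the registers in each block \emph{working}, and the others \emph{spare}. Each $U_t$ then has at least $C_0b$ working registers.

Put $U=U_1\cup U_2$, and let $V$ be the set of all variables outside $U$, so that $U_3\subseteq V$. Cover $V$ by at most $\lceil N/b\rceil\leq b$ subsets of size $b$, which may overlap. We call these the \emph{pieces} of $V$.

\medskip
\noindent\underline{The function.} For $t=1,2,3$, let $F_t$ be the DNF given by Lemma~\ref{lemma:tests} for the working registers of $U_t$ and the following tests.
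\begin{description}
\item[$F_1$:] the interval test on each block of $U_2$, and both parity tests on each piece of $V$.
\item[$F_2$:] the interval test on each block of $U_1$.
\item[$F_3$:] both parity tests on each block of $U$.
\end{description}
In each case there are at most $4b$ tests, and no tested variable lies in $U_t$. Let $F_4$ say that some register of $U_3$ is on.

Each $F_t$ has a DNF of length $O(N)$ and size $O(N\log N)$. The same then holds for the function $f$ of $n$ variables defined by \eqref{eq:f}. This proves (i).

\medskip
\noindent\underline{The set $X$.} Split the positions of a register into two halves, according to whether $p$ has a $0$ or a $1$ there. Call the register \emph{balanced} at a point if each half contains between $0.24w$ and $0.26w$ ones. A balanced register has three properties that we shall use:
\begin{itemize}
\item it is off;
\item its number of ones, and its number of zeros, lie between $0.48w$ and $0.52w$;
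\item for either pole, the number of its ones that differ from that pole lies between $0.24w$ and $0.26w$, and the same holds for its zeros.
\end{itemize}

Let $W\subseteq\{0,1\}^U$ be given by Lemma~\ref{lemma:private}, applied to all $2Kb/w$ registers of $U$. Let $W'$ consist of the members of $W$ at which every register is balanced. Writing $y_U$ for the restriction of $y$ to $U$, put
\[
X=\{y\in\{0,1\}^N:\ y_U\in W'\text{ and }F_4(y)=0\}.
\]
At a uniformly random point, Hoeffding's inequality shows that a given register is unbalanced with probability at most $4e^{-w/2500}\leq4N^{-4}$. It is on with probability $2^{1-w}\leq N^{-4}$. Therefore
\begin{equation}\label{eq:X}
|X|\ \geq\ \Big(\frac{c_0}{w}-\frac{5}{N^3}\Big)2^N\ \geq\ \frac{c_0}{2w}\,2^N .
\end{equation}

\medskip
\noindent\underline{The prime implicants.} We now define $T_y$ and $\alpha_y$ for every point $y$, as required by Lemma~\ref{lemma:combine}.

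\begin{description}
\item[Case (1): $F_4(y)=1$.] Take $T_y=\{4\}$, and let $\alpha_y$ be any prime implicant of $F_4$ covering $y$. Since $F_4$ is false on $X$, we have $[\alpha_y]\cap X=\emptyset$.

\item[Case (2): $F_4(y)=0$ and $y_U\notin W'$.] Take $T_y=\{3\}$, and let $E$ be the set of tests of $F_3$ that $y$ does not trigger. Obtain $\alpha$ from $y$ by releasing every variable in the working registers of $U_3$, except in the switches of tests outside $E$. Those switches are off at $y$, because $F_4(y)=0$. So $\alpha$ enables $E$.

Every point of $[\alpha]$ agrees with $y$ on $U$, and so triggers no test in $E$. By Lemma~\ref{lemma:tests}, $\alpha$ is an implicant of $F_3$. Now release a variable of $U$. The resulting valuation still enables $E$, and it covers a point at which the block of that variable has the opposite parity. This point triggers a test in $E$. Hence every variable of $U$ is critical in $\alpha$.

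Let $\alpha_y\leq\alpha$ be a prime implicant of $F_3$. By Fact~\ref{fact:critical}, it agrees with $y$ on $U$. As $y_U\notin W'$, we have $[\alpha_y]\cap X=\emptyset$.

\item[Case (3): $y\in X$.] Take $T_y=\{1,2\}$, and choose $\sigma$ with $I(y_U,\sigma)\cap W=\{y_U\}$. Call a variable of $U$ \emph{available} if $y$ differs there from $p^\sigma$. Let $E_1$ consist of the interval tests of $F_1$, together with the parity tests of $F_1$ that $y$ does not trigger. Let $E_2$ consist of all tests of $F_2$. We obtain $\alpha_y$ from $y$ in two steps, releasing only available variables.

First, release all available variables in the working registers of $U$, except in the switches of tests of $F_1$ outside $E_1$. Every register of $U$ is off at $y$, and each register treated in this step can now reach a pole. So the resulting valuation enables $E_1$ for $F_1$, and $E_2$ for $F_2$.

Second, release available variables in the spare registers, so that each block of $U$ is left with exactly $2b/5$ fixed ones and $2b/5$ fixed zeros. To see that this is possible, consider the ones of a block. At $y$ there are between $0.48b$ and $0.52b$ of them, and the first step released at most $0.026b$. So between $0.054b$ and $0.12b$ remain to be released. The spare registers of the block contain at least $0.9\cdot0.24b=0.216b$ available ones, which is enough. The same count applies to the zeros. This step does not affect the working registers, so $\alpha_y$ still enables $E_1$ and $E_2$.

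Every point of $[\alpha_y]$ agrees with $y$ on $V$, and has between $2b/5$ and $3b/5$ ones in each block of $U$. It thus triggers no test in $E_1$ or $E_2$. By Lemma~\ref{lemma:tests}, $\alpha_y$ is an implicant of $F_1\wedge F_2$. We check that every fixed variable is critical.
\begin{itemize}
\item Release a variable of $V$. The valuation still enables $E_1$. It now covers a point at which some piece of $V$ has the opposite parity, and this point triggers a test in $E_1$. So it is not an implicant of $F_1$.
\item Release a fixed variable of $U_2$. The valuation still enables $E_1$. It now covers a point with $2b/5-1$ or $3b/5+1$ ones in the block of that variable, and this point triggers an interval test. So it is not an implicant of $F_1$.
\item Release a fixed variable of $U_1$. By the same argument with $E_2$, the valuation is not an implicant of $F_2$.
\end{itemize}
By Fact~\ref{fact:critical}, $\alpha_y$ is a prime implicant of $F_1\wedge F_2$.

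Finally, let $z\in[\alpha_y]\cap X$. Since only available variables were released, $z_U\in I(y_U,\sigma)\cap W$, and so $z_U=y_U$. As $z$ also agrees with $y$ on $V$, we have $z=y$.
\end{description}

Lemma~\ref{lemma:combine} now gives an irredundant DNF of $f$ of length at least $|X|$. By \eqref{eq:X} this is $\Omega(2^n/\log n)$, which proves (ii).

\medskip
\noindent\underline{The number of irredundant forms.} In the second step of Case (3), we chose in each block some $j$ out of $a$ available ones, where both $j$ and $a-j$ are at least $0.05b$. There are $\binom aj\geq2^{0.05b}$ such choices in each of the $2K$ blocks. Hence for each $x\in X$ there are at least $2^{0.1Kb}\geq2^{0.1w\sqrt N}$ possible valuations $\alpha_x$, and they can be chosen independently for different $x$.

By the last assertion of Lemma~\ref{lemma:combine}, the resulting irredundant DNF determines every $\alpha_x$. Using \eqref{eq:X}, we obtain at least
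\[
2^{0.1w\sqrt N\,|X|}\ \geq\ 2^{0.05c_0\sqrt N\,2^N}
\]
distinct irredundant DNFs satisfying (ii). This completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{chandra}
A.~K. Chandra and G.~Markowsky.
On the number of prime implicants.
\emph{Discrete Mathematics}, 24(1):7--11, 1978.

\bibitem{chukhrov}
I.~P. Chukhrov.
\emph{Extremal complexes of faces in the unit cube} (in Russian).
Doctoral dissertation, Moscow, 2013.

\bibitem{dunham}
B.~Dunham and R.~Fridshal.
The problem of simplifying logical expressions.
\emph{The Journal of Symbolic Logic}, 24(1):17--19, 1959.

\bibitem{ellis}
D.~Ellis.
Irredundant families of subcubes.
\emph{Mathematical Proceedings of the Cambridge Philosophical Society}, 150(2):257--272, 2011.

\bibitem{feller}
W.~Feller.
\emph{An Introduction to Probability Theory and Its Applications}, volume~II.
Wiley, second edition, 1971.

\bibitem{glagolev}
V.~V. Glagolev.
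The length of a dead end disjunctive normal form.
\emph{Mathematical Notes}, 2(6):892--895, 1967.

\bibitem{quine}
W.~V. Quine.
The problem of simplifying truth functions.
\emph{The American Mathematical Monthly}, 59(8):521--531, 1952.

\bibitem{sapozhenko}
A.~A. Sapozhenko.
On the greatest length of a dead-end disjunctive normal form for almost all Boolean functions (in Russian).
\emph{Matematicheskie Zametki}, 4(6):649--658, 1968.

\bibitem{survey}
A.~A. Sapozhenko and I.~P. Chukhrov.
Boolean function minimization in the class of disjunctive normal forms.
\emph{Journal of Soviet Mathematics}, 46:2021--2052, 1989.

\bibitem{sasaobutler}
T.~Sasao and J.~T. Butler.
Worst and best irredundant sum-of-products expressions.
\emph{IEEE Transactions on Computers}, 50(9):935--948, 2001.

\bibitem{sloan}
R.~H. Sloan, B.~Sz\"or\'enyi, and G.~Tur\'an.
On $k$-term DNF with the largest number of prime implicants.
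\emph{SIAM Journal on Discrete Mathematics}, 21(4):987--998, 2008.

\bibitem{tseitin}
G.~S. Tseitin.
On the complexity of derivation in propositional calculus.
In \emph{Studies in Constructive Mathematics and Mathematical Logic, Part II}, pages 115--125. Consultants Bureau, 1970.

\bibitem{vasiliev}
Yu.~L. Vasil'ev.
On the comparison of the complexity of dead-end and minimal disjunctive normal forms (in Russian).
\emph{Problemy Kibernetiki}, 10:5--61, 1963.

\end{thebibliography}

\end{document}
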